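# Progress for Deconfined Global Types, One Path at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The deconfined global types of Dagnino, Giannini and Dezani-Ciancaglini describe asynchronous multiparty sessions by listing outputs and inputs separately. Their main guarantee is Progress: a session whose global type is bounded and balanced has no deadlocks, no locked inputs and no orphan messages. We give a short, self-contained proof of this theorem. For each fair run we find one path of the global type in which every participant does exactly what it does in the run, and we read the three properties off that path. The proof needs no reduction inside types, no Subject Reduction and no termination measures. It also closes a gap, since we show that the Subject Reduction theorem used in the original proof is false as stated.

## 1. Introduction

*Multiparty sessions* [HYC16] model protocols among several participants, and *global types* specify such protocols as a whole. When communication is asynchronous, a message may be read long after it is sent. *Deconfined* global types [CDG21, DGD23] express this by giving outputs and inputs separate constructors. In [DGD23] they are assigned directly to networks of processes, and good behaviour comes from two further conditions, *boundedness* and *balancing*. The main result, Theorem 4.20 of that paper, says that under these conditions a typed session has the *Progress* property.

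The proof in [DGD23] makes the type follow the session step by step. A session need not act in the order in which its type is written, so this requires a transition system that reduces inside types. One then proves that reduction preserves the two conditions, that Session Fidelity and Subject Reduction hold, and that Subject Reduction extends to parallel steps. Finally, one shows that two measures, the depth of a player and the weight of a message, decrease along computations.

We instead fix a whole fair run of the session and walk down the type from its root. At each node we ask what the player of that node does next in the run. Fairness ensures that there is an answer, and the FIFO discipline ensures that the answer is an edge leaving the node. The walk yields a path of the type, along which typing and balancing hold simply by inverting their rules. Boundedness says that this path neglects no participant, and balancing says that it neglects no message. Each participant behaves identically in the path and in the run, so the run neglects nothing either.

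Matching executions with paths participant by participant is an idea from [MMSZ21], and our treatment of channels goes back to Kahn [Kah74]. Section 6 gives the comparison.

As a *running example*, take the network

$$\mathbb N=\mathsf p[\![\,\mathsf q!a\,]\!]\parallel \mathsf q[\![\,\mathsf p?\{a;\mathsf r?c,\ \ b;\mathsf p?b;\mathsf r?c\}\,]\!]\parallel \mathsf r[\![\,\mathsf q!c\,]\!]$$

with the empty queue. Participant $\mathsf q$ accepts from $\mathsf p$ either one $a$ or two $b$'s, and then a $c$ from $\mathsf r$. A global type for this network is

$$\mathsf G=\mathsf{pq}!a;\mathsf G_1,\qquad \mathsf G_1=\mathsf{pq}?\{a;\mathsf H,\ \ b;\mathsf{pq}?b;\mathsf H\},\qquad \mathsf H=\mathsf{rq}!c;\mathsf{rq}?c .$$

The session has the run $\mathsf{rq}!c\cdot\mathsf{pq}!a\cdot\mathsf{pq}?a\cdot\mathsf{rq}?c$, which our walk matches with the path $\mathsf{pq}!a\cdot\mathsf{pq}?a\cdot\mathsf{rq}!c\cdot\mathsf{rq}?c$. The branch $b$ is never visited. In the transition system of [DGD23], by contrast, this branch prevents the type from following the very first step of the run.

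**Outline.** Section 2 recalls the calculus and proves the facts we need about runs. Section 3 recalls the type system and extracts two lemmas from its rules. Section 4 proves Progress, and Section 5 shows why Subject Reduction fails. Section 6 discusses related and future works. The calculus and the type system are those of [DGD23], but none of its results is used.

## 2. Sessions and Their Runs

### 2.1 The calculus

We use $\mathsf p,\mathsf q,\mathsf r$ for participants and $\lambda$ for labels.

**Definition 2.1 (Sessions).** *Processes* are the regular, possibly infinite, terms generated by

$$P::=\mathbf 0\ \mid\ \mathsf q!\{\lambda_i;P_i\}_{i\in I}\ \mid\ \mathsf q?\{\lambda_i;P_i\}_{i\in I},$$

where $I\neq\emptyset$ and the labels of a choice are distinct. A *network* $\mathbb N=\mathsf p_1[\![P_1]\!]\parallel\dots\parallel\mathsf p_n[\![P_n]\!]$ assigns processes to distinct participants. It is taken up to reordering and up to components $\mathsf p[\![\mathbf 0]\!]$. Its *players*, $\mathsf{players}(\mathbb N)$, are the participants whose process is not $\mathbf 0$.

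A *queue* $\mathcal M$ is a finite sequence of *messages* $\langle\mathsf p,\lambda,\mathsf q\rangle$, taken up to swapping adjacent messages that differ in the sender or in the receiver. A *session* is a pair $S=\mathbb N\parallel\mathcal M$.

Thus a queue amounts to a finite word of labels for each ordered pair $\mathsf{pq}$. We call the pair a *channel* and the word its *content*. We omit braces around singleton choices, as well as trailing $\mathbf 0$'s.

Transitions are given by two rules, where $h\in I$:

$$\mathsf p[\![\mathsf q!\{\lambda_i;P_i\}_{i\in I}]\!]\parallel\mathbb N\parallel\mathcal M\ \xrightarrow{\mathsf{pq}!\lambda_h}\ \mathsf p[\![P_h]\!]\parallel\mathbb N\parallel\mathcal M\cdot\langle\mathsf p,\lambda_h,\mathsf q\rangle$$

$$\mathsf p[\![\mathsf q?\{\lambda_i;P_i\}_{i\in I}]\!]\parallel\mathbb N\parallel\langle\mathsf q,\lambda_h,\mathsf p\rangle\cdot\mathcal M\ \xrightarrow{\mathsf{qp}?\lambda_h}\ \mathsf p[\![P_h]\!]\parallel\mathbb N\parallel\mathcal M$$

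The *communications* $\beta$ are the outputs $\mathsf{pq}!\lambda$ and the inputs $\mathsf{qp}?\lambda$. In both cases the *player* of $\beta$ is $\mathsf p$. A participant is *ready* in $S$ if it is the player of some transition of $S$. The *derivatives* of $S$ are the sessions it reaches in zero or more transitions.

A session is *terminated* if it has no players and its queue is empty. It is *deadlocked* if it has no transitions and is not terminated.

A *lockstep transition* of $S$ performs, in some order, a non-empty maximal set of communications that are enabled in $S$ and have distinct players. By maximality, every participant ready in $S$ moves in it. A sequence of lockstep transitions is a *complete lockstep computation* if it is infinite or ends in a session without transitions. The *lockstep derivatives* of $S$ are the sessions it reaches in zero or more lockstep transitions.

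**Definition 2.2 (Progress).** Let $S$ be a session.

1. $S$ is *input-enabling* if, whenever $\mathsf p$ has process $\mathsf q?\{\lambda_i;P_i\}_{i\in I}$ in $S$, every complete lockstep computation of $S$ contains $\mathsf{qp}?\lambda_i$ for some $i\in I$.
2. $S$ is *queue-consuming* if, whenever its queue has the form $\langle\mathsf p,\lambda,\mathsf q\rangle\cdot\mathcal M'$, every complete lockstep computation of $S$ contains $\mathsf{pq}?\lambda$.
3. $S$ has *Progress* if each of its lockstep derivatives is input-enabling, queue-consuming and not deadlocked.

In Item 1 we have corrected a misprint of [DGD23], where the two participants of the input are interchanged.

### 2.2 Fair runs

A *run* of $S$ is a finite or infinite sequence of communications labelling consecutive transitions from $S$. A finite run $\sigma$ determines the session it reaches, which we write $S/\sigma$.

The *history* of $\mathsf p$ in a sequence $\rho$, written $\rho{\upharpoonright}\mathsf p$, is the subsequence of the communications with player $\mathsf p$. We write $\sigma\sqsubseteq\rho$ if $\sigma{\upharpoonright}\mathsf p$ is a prefix of $\rho{\upharpoonright}\mathsf p$ for every $\mathsf p$. If $\sigma$ is finite and $\sigma\sqsubseteq\rho$, then $\sigma\sqsubseteq\sigma'$ for all long enough finite prefixes $\sigma'$ of $\rho$. When $\rho$ is finite, it counts as one of these prefixes.

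**Definition 2.3 (Fairness).** A finite run is *fair* if it ends in a session without transitions. An infinite run is *fair* if no participant is ready at all points from some point on while moving only finitely often.

The only fact we need about lockstep computations is that they are fair.

**Lemma 2.4.** *Let $\sigma$ be a finite run of $S$, and let $\tau$ list the communications of a complete lockstep computation of $S/\sigma$. Then $\sigma\cdot\tau$ is a fair run of $S$.*

*Proof.* A finite complete computation ends in a session without transitions. In an infinite one, lockstep transitions start arbitrarily late, and each of them moves every participant ready at its start. ∎

The session reached by a run depends on the histories alone, and not on how they are interleaved.

**Lemma 2.5 (Histories).** *Let $\sigma$ be a finite run of $S$.*

1. *The process of $\mathsf p$ in $S/\sigma$ is determined by $S$ and $\sigma{\upharpoonright}\mathsf p$.*
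2. *The content of $\mathsf{qp}$ in $S/\sigma$ is obtained from its content in $S$ by appending the labels of the outputs on $\mathsf{qp}$ in $\sigma{\upharpoonright}\mathsf q$, and then deleting one initial label for each input on $\mathsf{qp}$ in $\sigma{\upharpoonright}\mathsf p$.*

*Proof.* By induction on $\sigma$. A transition changes only the process of its player, in a way determined by the communication. It either appends a label to its channel or deletes the first one. ∎

In particular, for finite runs $\sigma,\sigma'$ of $S$:

> $(\ast)$ if $\sigma{\upharpoonright}\mathsf p=\sigma'{\upharpoonright}\mathsf p$ and $\sigma{\upharpoonright}\mathsf q$ is a prefix of $\sigma'{\upharpoonright}\mathsf q$, then the content of $\mathsf{qp}$ in $S/\sigma$ is a prefix of its content in $S/\sigma'$.

The next lemma is the key step. It says that a fair run can be replayed under any scheduler that picks ready participants.

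**Lemma 2.6 (Extension).** *Let $\rho$ be a fair run of $S$, and let $\sigma\sqsubseteq\rho$ be a finite run of $S$. If $\mathsf p$ is ready in $S/\sigma$, then there is $\beta$ with player $\mathsf p$ such that $\sigma\cdot\beta$ is a run of $S$ and $\sigma\cdot\beta\sqsubseteq\rho$.*

*Proof.* Suppose that $\rho{\upharpoonright}\mathsf p=\sigma{\upharpoonright}\mathsf p$. Every long enough finite prefix $\sigma'$ of $\rho$ satisfies $\sigma\sqsubseteq\sigma'$, and hence $\sigma'{\upharpoonright}\mathsf p=\sigma{\upharpoonright}\mathsf p$. By Lemma 2.5(1) and $(\ast)$, participant $\mathsf p$ has the same process in $S/\sigma'$ as in $S/\sigma$, and the channels towards $\mathsf p$ can only have grown at their ends. So $\mathsf p$ is ready in all these sessions $S/\sigma'$, which contradicts fairness.

Therefore $\rho$ has a prefix $\sigma'\cdot\beta$, where $\beta$ has player $\mathsf p$ and $\sigma'{\upharpoonright}\mathsf p=\sigma{\upharpoonright}\mathsf p$. This gives $\sigma\cdot\beta\sqsubseteq\rho$. It remains to check that $\beta$ is enabled in $S/\sigma$, where $\mathsf p$ has the same process as in $S/\sigma'$.

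If $\beta$ is an output, this is immediate. If $\beta=\mathsf{qp}?\lambda$, the channel $\mathsf{qp}$ is non-empty in both sessions, because $\mathsf p$ is ready in both. The histories $\sigma{\upharpoonright}\mathsf q$ and $\sigma'{\upharpoonright}\mathsf q$ are prefixes of $\rho{\upharpoonright}\mathsf q$, so one is a prefix of the other. By $(\ast)$ the same holds for the two contents of $\mathsf{qp}$. Hence both start with $\lambda$. ∎

## 3. Tame Types

### 3.1 Typing, boundedness and balancing

**Definition 3.1 (Global types).** *Global types* are the regular, possibly infinite, terms generated by

$$\mathsf G::=\mathsf{End}\ \mid\ \mathsf{pq}!\{\lambda_i;\mathsf G_i\}_{i\in I}\ \mid\ \mathsf{qp}?\{\lambda_i;\mathsf G_i\}_{i\in I},$$

where $I\neq\emptyset$, $\mathsf p\neq\mathsf q$ and the labels of a choice are distinct. In both choices the *root player* is $\mathsf p$.

We view a type as a tree, in which the edge from the root to $\mathsf G_i$ is labelled $\mathsf{pq}!\lambda_i$ or $\mathsf{qp}?\lambda_i$ respectively. A *path* is the sequence of labels along a branch that starts at the root and either is infinite or ends in $\mathsf{End}$. If $\sigma$ is a finite prefix of a path, $\mathsf G/\sigma$ is the subtree it leads to. The set $\mathsf{players}(\mathsf G)$ collects the players of all edges.

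A type is *bounded* if, for each subtree $\mathsf G'$ and each $\mathsf p\in\mathsf{players}(\mathsf G')$, there is $n$ such that every path of $\mathsf G'$ has a communication with player $\mathsf p$ among its first $n$. Subtrees of bounded types are clearly bounded.

*Typing*, $\mathsf G\vdash\mathbb N$, is defined coinductively by the axiom [End], namely $\mathsf{End}\vdash\mathsf p[\![\mathbf 0]\!]$, and by the rules

$$[\text{Out}]\ \ \dfrac{\mathsf G_i\vdash\mathsf p[\![P_i]\!]\parallel\mathbb N\qquad \mathsf{players}(\mathsf G_i)\setminus\{\mathsf p\}=\mathsf{players}(\mathbb N)\qquad\forall i\in I}{\mathsf{pq}!\{\lambda_i;\mathsf G_i\}_{i\in I}\vdash\mathsf p[\![\mathsf q!\{\lambda_i;P_i\}_{i\in I}]\!]\parallel\mathbb N}$$

$$[\text{In}]\ \ \dfrac{\mathsf G_i\vdash\mathsf p[\![P_i]\!]\parallel\mathbb N\qquad \mathsf{players}(\mathsf G_i)\setminus\{\mathsf p\}=\mathsf{players}(\mathbb N)\qquad\forall i\in I}{\mathsf{qp}?\{\lambda_i;\mathsf G_i\}_{i\in I}\vdash\mathsf p[\![\mathsf q?\{\lambda_j;P_j\}_{j\in J}]\!]\parallel\mathbb N}\ \ I\subseteq J$$

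*Readability*, $\mathsf{read}(\mathsf G,\mathcal M)$, is defined inductively by the axiom [Empty-R], namely $\mathsf{read}(\mathsf G,\emptyset)$, and by the rules

$$[\text{Out-R}]\ \ \dfrac{\mathsf{read}(\mathsf G_i,\mathcal M)\quad\forall i\in I}{\mathsf{read}(\mathsf{pq}!\{\lambda_i;\mathsf G_i\}_{i\in I},\mathcal M)}\qquad [\text{In-R1}]\ \ \dfrac{\mathsf{read}(\mathsf G_i,\mathcal M)\quad\forall i\in I}{\mathsf{read}(\mathsf{qp}?\{\lambda_i;\mathsf G_i\}_{i\in I},\langle\mathsf q,\lambda_h,\mathsf p\rangle\cdot\mathcal M)}\ \ h\in I$$

$$[\text{In-R2}]\ \ \dfrac{\mathsf{read}(\mathsf G_i,\mathcal M)\quad\forall i\in I}{\mathsf{read}(\mathsf{qp}?\{\lambda_i;\mathsf G_i\}_{i\in I},\mathcal M)}\ \ \text{the content of }\mathsf{qp}\text{ in }\mathcal M\text{ starts with no }\lambda_i$$

*Balancing*, $\vdash_{\mathsf b}\mathsf G\parallel\mathcal M$, is defined coinductively by the axiom [B-End], namely $\vdash_{\mathsf b}\mathsf{End}\parallel\emptyset$, and by the rules

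$$[\text{B-Out}]\ \ \dfrac{\vdash_{\mathsf b}\mathsf G_i\parallel\mathcal M\cdot\langle\mathsf p,\lambda_i,\mathsf q\rangle\quad\forall i\in I}{\vdash_{\mathsf b}\mathsf{pq}!\{\lambda_i;\mathsf G_i\}_{i\in I}\parallel\mathcal M}\qquad [\text{B-In}]\ \ \dfrac{\vdash_{\mathsf b}\mathsf G_h\parallel\mathcal M}{\vdash_{\mathsf b}\mathsf{qp}?\{\lambda_i;\mathsf G_i\}_{i\in I}\parallel\langle\mathsf q,\lambda_h,\mathsf p\rangle\cdot\mathcal M}\ \ h\in I$$

Both rules carry the side condition that $\mathsf{read}(\mathsf G_i,\mathcal M)$ holds for all $i\in I$. *Weak balancing*, $\vdash_{\mathsf{wb}}$, is defined by the same axiom and rules without this side condition, so balancing implies weak balancing.

**Definition 3.2 (Tame typing).** For $S=\mathbb N\parallel\mathcal M$, we write $\mathsf G\Vdash S$ if $\mathsf G\vdash\mathbb N$, the type $\mathsf G$ is bounded and $\vdash_{\mathsf{wb}}\mathsf G\parallel\mathcal M$. We write $\mathsf G\Vdash_{\mathsf b}S$ if moreover $\vdash_{\mathsf b}\mathsf G\parallel\mathcal M$.

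### 3.2 Roots and paths

The first lemma describes what a tame typing says about the root player.

**Lemma 3.3 (Root).** *Let $\mathsf G\Vdash S$.*

1. *If $\mathsf G=\mathsf{End}$, then $S$ is terminated.*
2. *Otherwise the root player $\mathsf p$ of $\mathsf G$ is ready in $S$. Every communication $\beta$ with player $\mathsf p$ that is enabled in $S$ labels an edge from the root, and $\mathsf G/\beta\Vdash S/\beta$. If $\mathsf G\Vdash_{\mathsf b}S$, then $\mathsf G/\beta\Vdash_{\mathsf b}S/\beta$.*

*Proof.* We invert the last typing rule and the last (weak) balancing rule. For $\mathsf{End}$, they say that there are no players and no messages.

If $\mathsf G=\mathsf{pq}!\{\lambda_i;\mathsf G_i\}_{i\in I}$, then by [Out] the enabled communications of $\mathsf p$ are exactly the $\mathsf{pq}!\lambda_i$ with $i\in I$.

If $\mathsf G=\mathsf{qp}?\{\lambda_i;\mathsf G_i\}_{i\in I}$, then by [B-In] the content of $\mathsf{qp}$ starts with some $\lambda_h$, where $h\in I$. By [In], the only enabled communication of $\mathsf p$ is $\mathsf{qp}?\lambda_h$.

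In both cases the typing and (weak) balancing judgements required for $\mathsf G/\beta$ and $S/\beta$ are premises of the inverted rules. The subtree $\mathsf G/\beta$ is bounded because $\mathsf G$ is. ∎

The second lemma contains all that we use of boundedness and readability.

**Lemma 3.4 (Paths).** *Let $\mathsf G\Vdash S$, and let $\xi$ be a path of $\mathsf G$.*

1. *If $\mathsf p$ is a player of $S$, then $\xi$ contains a communication with player $\mathsf p$.*
2. *If $\mathsf G\Vdash_{\mathsf b}S$ and the channel $\mathsf{pq}$ is non-empty in $S$, then $\xi$ contains an input on $\mathsf{pq}$.*

*Proof.* (1) The type and the network have the same players. This is trivial for [End], and for [Out] and [In] it follows from the premises on players. Now apply boundedness.

(2) Let $\mathcal M$ be the queue of $S$. Balancing gives $\mathsf{read}(\mathsf G,\mathcal M)$: use [Empty-R] for [B-End], and apply [Out-R] or [In-R1] to the side condition of [B-Out] or [B-In].

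We show, by induction on the derivation of $\mathsf{read}(\mathsf G,\mathcal M)$, that if $\mathsf{pq}$ is non-empty in $\mathcal M$, then every path of $\mathsf G$ contains an input on $\mathsf{pq}$. The last rule cannot be [Empty-R]. If it is [In-R1] for the channel $\mathsf{pq}$, every path starts with such an input. In all other cases there is a premise for each child of the root, and $\mathsf{pq}$ is still non-empty in its queue, so the induction hypothesis applies. ∎

## 4. From Paths to Progress

We can now carry out the walk described in the Introduction.

**Theorem 4.1 (Fair runs follow paths).** *Let $\mathsf G\Vdash S$, and let $\rho$ be a fair run of $S$. Then $\mathsf G$ has a path $\xi$ which is a run of $S$ and satisfies:*

1. *$\mathsf G/\sigma\Vdash S/\sigma$ for every finite prefix $\sigma$ of $\xi$, and $\mathsf G/\sigma\Vdash_{\mathsf b}S/\sigma$ if $\mathsf G\Vdash_{\mathsf b}S$;*
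2. *$\xi{\upharpoonright}\mathsf p=\rho{\upharpoonright}\mathsf p$ for every participant $\mathsf p$.*

*Proof.* Starting from the empty sequence, we build longer and longer runs $\sigma$ of $S$ that lead down the tree $\mathsf G$, satisfy the judgements in (1), and satisfy $\sigma\sqsubseteq\rho$. If $\mathsf G/\sigma=\mathsf{End}$, we stop. Otherwise the root player of $\mathsf G/\sigma$ is ready in $S/\sigma$, by Lemma 3.3. Lemma 2.6 gives a communication $\beta$ of this player such that $\sigma\cdot\beta$ is a run and $\sigma\cdot\beta\sqsubseteq\rho$. By Lemma 3.3 again, we can continue with $\sigma\cdot\beta$.

The limit $\xi$ is a path of $\mathsf G$ and a run of $S$. It satisfies (1) and $\xi\sqsubseteq\rho$. In particular, (2) holds whenever $\xi{\upharpoonright}\mathsf p$ is infinite.

If $\xi{\upharpoonright}\mathsf p$ is finite, take a finite prefix $\sigma$ of $\xi$ that contains all of it. The rest of $\xi$ is a path of $\mathsf G/\sigma$ in which $\mathsf p$ never moves. By Lemma 3.4(1), the process of $\mathsf p$ in $S/\sigma$ is $\mathbf 0$. By Lemma 2.5(1), this is also its process in the run $\rho$ once it has performed $\xi{\upharpoonright}\mathsf p$. So $\mathsf p$ makes no further move in $\rho$. ∎

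Progress follows. As in [DGD23], weak balancing is enough for the first two of its three components.

**Theorem 4.2 (Progress).** *Let $\mathsf G\vdash\mathbb N$, with $\mathsf G$ bounded and $\vdash_{\mathsf{wb}}\mathsf G\parallel\mathcal M$. Let $S'$ be any derivative of $S=\mathbb N\parallel\mathcal M$. Then:*

1. *$S'$ is not deadlocked;*
2. *$S'$ is input-enabling;*
3. *if $\vdash_{\mathsf b}\mathsf G\parallel\mathcal M$, then $S'$ is queue-consuming.*

*In particular, if $\mathsf G\vdash\mathbb N$, the type $\mathsf G$ is bounded and $\vdash_{\mathsf b}\mathsf G\parallel\mathcal M$, then $\mathbb N\parallel\mathcal M$ has Progress.*

*Proof.* Let $S'=S/\sigma$.

(1) If $S'$ has no transitions, then $\sigma$ is fair. The path $\xi$ given by Theorem 4.1 has the same histories as $\sigma$. So it is finite, and $S/\xi=S'$ by Lemma 2.5. Since $\mathsf G/\xi=\mathsf{End}$, the session $S'$ is terminated by Lemma 3.3(1).

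For the other two items, let $\tau$ list the communications of a complete lockstep computation of $S'$. The run $\sigma\cdot\tau$ is fair by Lemma 2.4, so Theorem 4.1 gives a path $\xi$ with the same histories. As $\sigma$ is finite, we can write $\xi=\sigma'\cdot\tau'$ with $\sigma'$ finite and $\sigma\sqsubseteq\sigma'$. Then $\tau'$ is a path of $\mathsf G/\sigma'$, and $\mathsf G/\sigma'\Vdash S/\sigma'$. For each $\mathsf p$ there is a finite sequence $w_{\mathsf p}$ such that

$$\sigma'{\upharpoonright}\mathsf p=(\sigma{\upharpoonright}\mathsf p)\cdot w_{\mathsf p}\qquad\text{and}\qquad\tau{\upharpoonright}\mathsf p=w_{\mathsf p}\cdot(\tau'{\upharpoonright}\mathsf p).$$

(2) Let $\mathsf p$ have an input choice in $S'$, and suppose that $\tau{\upharpoonright}\mathsf p$ is empty. Then $w_{\mathsf p}$ and $\tau'{\upharpoonright}\mathsf p$ are empty. By Lemma 2.5(1), $\mathsf p$ is a player of $S/\sigma'$, yet it does not move in $\tau'$. This contradicts Lemma 3.4(1). So $\mathsf p$ moves in $\tau$, and its first move is one of the inputs of its choice.

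(3) Here $\mathsf G/\sigma'\Vdash_{\mathsf b}S/\sigma'$. Let the content of $\mathsf{pq}$ in $S'$ start with $\lambda$, and suppose that $\tau$ has no input on $\mathsf{pq}$. Then neither $w_{\mathsf q}$ nor $\tau'$ has one. So $\sigma'$ has as many inputs on $\mathsf{pq}$ as $\sigma$, and at least as many outputs. By Lemma 2.5(2), the channel $\mathsf{pq}$ is non-empty in $S/\sigma'$, yet $\tau'$ never reads from it. This contradicts Lemma 3.4(2). So $\tau$ has an input on $\mathsf{pq}$, and the first such input is $\mathsf{pq}?\lambda$.

The final claim follows because lockstep derivatives are derivatives. ∎

**Remark 4.3.** Theorem 4.2 contains Theorems 4.8, 4.12, 4.19 and 4.20 of [DGD23]. Its proof uses only that $\sigma\cdot\tau$ is fair, so the conclusions hold under every fair scheduler, and not just the lockstep one. Regularity of processes and types is never used.

## 5. The Failure of Subject Reduction

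This section is not needed for the proof above. It shows that the original proof of Progress cannot be used as it stands.

In [DGD23], a pair $\mathsf G\parallel\mathcal M$ reduces either by performing a communication at the root of $\mathsf G$, or by one of the following rules. In both, the player of $\beta$ must differ from $\mathsf p$, and in the second $h\in I$.

$$[\text{Inside-Out}]\ \ \dfrac{\mathsf G_i\parallel\mathcal M\cdot\langle\mathsf p,\lambda_i,\mathsf q\rangle\xrightarrow{\beta}\mathsf G_i'\parallel\mathcal M'\cdot\langle\mathsf p,\lambda_i,\mathsf q\rangle\quad\forall i\in I}{\mathsf{pq}!\{\lambda_i;\mathsf G_i\}_{i\in I}\parallel\mathcal M\xrightarrow{\beta}\mathsf{pq}!\{\lambda_i;\mathsf G_i'\}_{i\in I}\parallel\mathcal M'}$$

$$[\text{Inside-In}]\ \ \dfrac{\mathsf G_i\parallel\mathcal M\xrightarrow{\beta}\mathsf G_i'\parallel\mathcal M'\quad\forall i\in I}{\mathsf{qp}?\{\lambda_i;\mathsf G_i\}_{i\in I}\parallel\langle\mathsf q,\lambda_h,\mathsf p\rangle\cdot\mathcal M\xrightarrow{\beta}\mathsf{qp}?\{\lambda_i;\mathsf G_i'\}_{i\in I}\parallel\langle\mathsf q,\lambda_h,\mathsf p\rangle\cdot\mathcal M'}$$

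An input at the root also requires a matching message in the queue. Subject Reduction [DGD23, Theorem 4.7] asserts, among other things, that if $\mathsf G\Vdash\mathbb N\parallel\mathcal M$, then $\mathsf G\parallel\mathcal M$ can perform every communication that $\mathbb N\parallel\mathcal M$ can. However, [Inside-In] asks all branches to reduce, while balancing checks the inputs of the selected branch only.

**Example 5.1.** Take $\mathbb N,\mathsf G,\mathsf G_1,\mathsf H$ from the Introduction. Rules [Out], [In] and [End] derive $\mathsf G\vdash\mathbb N$. The type is bounded, since its only branching is at $\mathsf G_1$, and both $\mathsf q$ and $\mathsf r$ move in both branches. The derivation of $\vdash_{\mathsf b}\mathsf G\parallel\emptyset$ passes through

$$\mathsf G\parallel\emptyset,\qquad \mathsf G_1\parallel\langle\mathsf p,a,\mathsf q\rangle,\qquad \mathsf H\parallel\emptyset,\qquad \mathsf{rq}?c\parallel\langle\mathsf r,c,\mathsf q\rangle,\qquad \mathsf{End}\parallel\emptyset,$$

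and all its side conditions are instances of [Empty-R]. So $\mathsf G\Vdash_{\mathsf b}\mathbb N\parallel\emptyset$.

The session can perform $\mathsf{rq}!c$. For $\mathsf G\parallel\emptyset$ to do so, [Inside-Out] requires this transition of $\mathsf G_1\parallel\langle\mathsf p,a,\mathsf q\rangle$. Then [Inside-In] requires it of $\mathsf{pq}?b;\mathsf H\parallel\emptyset$. But this last pair has no transitions, because its queue is empty. Hence Subject Reduction fails. So does its lockstep version [DGD23, Theorem 4.9], since the first lockstep transition of the session contains $\mathsf{rq}!c$.

The purpose of Subject Reduction is to show that a session does only what its type allows, and Theorem 4.1 recovers this. Every finite run $\sigma$ extends to a fair one, by offering a move to the participants in turn. Hence, if $\mathsf G\Vdash S$, every finite run $\sigma$ of $S$ satisfies $\sigma\sqsubseteq\xi$ for some path $\xi$ of $\mathsf G$.

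## 6. Related and Future Works

Global types with separate outputs and inputs were introduced in [CDG21] and extended with input choices in [DGD23]. The variant in [CDG22] restricts [Inside-In] to the branches selected by the queue, which avoids the obstacle of Example 5.1, but it does not exclude orphan messages. The later systems of [BDL24, BD26] also establish Subject Reduction and Session Fidelity on the way to lock-freedom. Their lock-freedom, like the eventual reception of [BD26], asks that *some* continuation serve a participant or a message. Progress asks this of *every* complete lockstep computation.

Liveness along all fair runs is the notion used in [GPPSY21]. For projections of global types under asynchronous subtyping it is proved in [PMY25], through an operational correspondence between global types and typing contexts.

The work closest to ours in method is [MMSZ21], continued in [LSWZ23]. Its *control flow agreement* matches each execution prefix of a system of projected automata with a run of the global type, role by role, and yields protocol fidelity and deadlock-freedom. Theorem 4.1 is a statement of the same kind for whole fair runs. Lemmas 2.5 and 2.6 are instances of the reasoning behind Kahn's principle [Kah74, LS89], with the fixed run resolving the internal choices.

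What we add is the observation that these two ideas suffice for Progress, if the construction descends the type and leaves the run fixed. Compared with the proof in [DGD23], even after a repair of [Inside-In]:

- there is no reduction inside types, so Session Fidelity, Subject Reduction and its lockstep version are not needed;
- boundedness and balancing pass only to subtrees, so no preservation results are needed;
- Lemma 3.4 replaces depth and weight, together with the lemmas on how they change under reduction;
- one construction gives all three components of Progress, for all fair schedulers.

We have not revisited the other contributions of [DGD23], namely type inference, the undecidability of balancing and its decidable approximation. Lemma 2.6 relies on each process choosing either among outputs or among inputs from a single sender. It would be interesting to find a replacement for it that covers the input races of [CDG22] and the mixed choices of [BD26].
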